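\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{\bf Examples}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\MM}{\mathfrak M}
\newcommand{\vv}{\mathsf v}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}

\title{The minimal distance of orders in global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field of degree $n$, and let $\OO$ be an order in $K$ which is not half-factorial. We show that some product of two irreducible elements and some further irreducible elements can be rewritten with exactly one more factor (that is, $1$ lies in the set of distances $\Delta(\OO)$) whenever the conductor of $\OO$ is coprime to the discriminant of $K$ and to the primes up to $25n^2$. Without the condition on the discriminant we obtain the sharp bound $\min\Delta(\OO)\le 2$. No seminormality is assumed, and the results extend to orders in holomorphy rings of global fields. We also construct orders with trivial Picard group, and one-dimensional local noetherian domains, whose minimal distance is $2$.
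\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $D$ be a noetherian domain. Each nonzero non-unit $z\in D$ is a product of atoms (irreducible elements), and the numbers of factors occurring in such products form a finite set $\mathsf L(z)$, the set of lengths of $z$. The differences of consecutive elements of all sets of lengths make up the set of distances $\Delta(D)$, and $D$ is called half-factorial if $\Delta(D)$ is empty. Otherwise, $\min\Delta(D)=\gcd\Delta(D)$ (\cite[Proposition 1.4.4]{GHK}). So the minimal distance is the largest integer $d$ such that, for every element, the number of factors is well-defined modulo $d$.

For Dedekind domains the minimal distance can be any positive integer (\cite{GS}). Orders in number fields are much more rigid. If an order is not half-factorial, then its minimal distance is $1$ in each of the following cases: its Picard group has at least three elements, it is principal, or, more generally, it is seminormal. The last statement is a theorem of Geroldinger and Zhong \cite{GZ}, who raised the question whether $1\in\Delta(\OO)$ for the remaining orders $\OO$. For quadratic fields this was answered by Brantner, Geroldinger, and Reinhart \cite[Theorem 4.14]{BGR}. There the minimal distance is at most $2$, and if it equals $2$, then the Picard group has two elements and a ramified prime divides the conductor. Reinhart \cite{Re} classified these exceptional quadratic orders. The half-factorial orders are known in every degree (\cite{Ra}), but we know of no published answer to the above question in degree greater than two.

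We work with orders $\OO$ in holomorphy rings of global fields (see Section \ref{2}), and we denote the integral closure by $\overline\OO$. A maximal ideal $\pp$ of $\OO$ is called singular if it contains the conductor, and its multiplicity is
\[
e(\pp)=\dim_{\OO/\pp}\,\overline\OO/\pp\overline\OO \,.
\]

\begin{theorem}\label{1.1}
Let $\OO$ be an order in a holomorphy ring of a global field $K$ which is not half-factorial. Suppose that $\operatorname{char}(\OO/\pp)>25\,e(\pp)^2$ for every singular prime $\pp$.
\begin{enumerate}
\item If $\pp\overline\OO$ is squarefree for every singular prime $\pp$, then $\min\Delta(\OO)=1$.
\item In any case, $\min\Delta(\OO)\le 2$.
\end{enumerate}
In particular, let $K$ be a number field of degree $n$, and let the conductor of $\OO$ be coprime to all primes $p\le 25n^2$. Then $\min\Delta(\OO)\le2$, and if the conductor is also coprime to the discriminant of $K$, then $\min\Delta(\OO)=1$.
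\end{theorem}

Thus, in every number field, the question has a positive answer for all orders whose conductor avoids an explicit finite set of primes. There is no restriction on the exponents in the conductor or on the type of the singularities. Our method does not reach the finitely many small primes, and we leave open whether Theorem \ref{1.1} holds without the assumption on the characteristic. That assumption is not needed if some singular prime splits in $\overline\OO$ (see the proof of Theorem \ref{1.1}).

In the quadratic case, the minimal distance $2$ is caused by a nontrivial Picard group. Our second result shows that in higher degree a single singularity can cause it. We are not aware of an earlier example of a one-dimensional local noetherian domain with minimal distance greater than $1$ (the local case is discussed in \cite[Section 4.4]{GGT}).

\begin{theorem}\label{1.2}
Let $p$ be an odd prime. For every sufficiently large $N$ there are a number field $K$ of degree $3N$ and an order $\OO\subset\OO_K$ with a single singular prime $\pp$, which lies over $p$, such that both $\OO_\pp$ and the monoid of invertible ideals of $\OO$ have minimal distance $2$. Moreover, there is an $M\in\N$ such that the order $\OO[1/M]$ has trivial Picard group and minimal distance $2$.
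\end{theorem}

If $d$ divides all distances, then the number of factors modulo $d$ gives rise to a character at each singular prime. By Weil's estimate for character sums, this forces all elements of certain valuations to be reducible. A counting argument of Kneser type (Proposition \ref{3.3}) shows that this happens only if the local ring is close to its integral closure. The tools are collected in Section \ref{2}. Both theorems are proved in Section \ref{3}, which closes with examples on the role of the assumptions.

\section{Background in orders and in finite fields}\label{2}

For $a,b\in\Z$ we set $[a,b]=\{x\in\Z\mid a\le x\le b\}$, and we often write an integer for its residue class. For a domain $D$ we set $D^\bullet=D\setminus\{0\}$, and $D^\times$ is its group of units. Sets of lengths and of distances of monoids are defined as for domains. Our notation follows \cite{GHK}.

Let $K$ be a global field. By a holomorphy ring we mean the ring of elements of $K$ which are integral outside a finite non-empty set of places containing the archimedean ones. An \emph{order} is a subring $\OO$ of finite index in a holomorphy ring. It is a one-dimensional noetherian domain with finite residue fields and nonzero conductor, and the holomorphy ring is its integral closure $\overline\OO$. Let $\mathcal I^*(\OO)$ denote the monoid of invertible ideals. Localization yields an isomorphism
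\begin{equation}\label{local}
\mathcal I^*(\OO)\ \cong\ \coprod_{\pp}\ \OO_\pp^\bullet/\OO_\pp^\times \,,
\end{equation}
where $\pp$ runs over the maximal ideals (\cite[Theorem 3.7.1]{GHK}). If $\pp$ is not singular, then $\pp$ is invertible and $\OO_\pp$ is a discrete valuation domain. The Picard group $\Pic(\OO)$ is a quotient of a ray class group. Hence it is finite, and each class contains an invertible prime ideal (see \cite[Section 2]{GZ}).

Let $R=\OO_\pp$ and $m\ge 3$. A \emph{weight modulo $m$} on $R$ is a homomorphism $\mu\colon K^\times\to\Z/m\Z$ such that $\mu(R^\times)=\{0\}$ and $\mu(u)\in\{1,2\}$ for each atom $u$ of $R$. We denote by $\mathsf w(u)\in[1,2]$ the integer representing $\mu(u)$. We say that $\mu$ \emph{lifts} if $\mathsf w$ extends to a homomorphism $R^\bullet\to(\N_0,+)$. On a discrete valuation domain every weight lifts.

\begin{proposition}\label{2.1}
Let $\OO$ be an order which is not half-factorial, and suppose that $d=\min\Delta(\OO)\ge2$. Then every localization $\OO_\pp$ has a weight modulo $2d$, and for some singular prime $\pp$ there is such a weight which does not lift.
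\end{proposition}

\begin{proof}
Assume first that $|\Pic(\OO)|\ge3$. Then there are nonzero classes $g_1,g_2,g_3$ with sum zero. We choose invertible primes $\qq_i\in g_i$ and $\qq_i'\in -g_i$. In the equation
\[
(\qq_1\qq_2\qq_3)(\qq_1'\qq_2'\qq_3')=(\qq_1\qq_1')(\qq_2\qq_2')(\qq_3\qq_3')
\]
each bracket is generated by an atom, whence $d=1$, a contradiction. So $|\Pic(\OO)|\le2$.

For a nonzero principal ideal $I=z\OO$ let $\lambda(I)\in\Z/2d\Z$ be the class of $2\ell$, where $\ell\in\mathsf L(z)$. Since $d$ divides all distances, $\lambda$ is well-defined and additive. We set $\mu(I)=\lambda(I)$ for principal $I$. If $|\Pic(\OO)|=2$, we fix a non-principal invertible prime $\qq$ and set $\mu(I)=\lambda(I\qq)-1$ for non-principal $I\in\mathcal I^*(\OO)$. As $\lambda(\qq^2)=2$, the map $\mu\colon\mathcal I^*(\OO)\to\Z/2d\Z$ is a homomorphism.

Let $U$ be an atom of $\mathcal I^*(\OO)$. If $U$ is principal, then it is generated by an atom and $\mu(U)=2$. Otherwise, $U\qq$ is generated by an atom, because $\qq$ is a prime element of $\mathcal I^*(\OO)$, and so $\mu(U)=1$. By \eqref{local}, $\mu$ induces a weight on each $\OO_\pp$.

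Assume to the contrary that all these weights lift. Then there is a homomorphism $\mathsf w\colon\mathcal I^*(\OO)\to\N_0$ with value $2$ on principal atoms and value $1$ on non-principal atoms. The ideal generated by an atom of $\OO$ is either a principal atom of $\mathcal I^*(\OO)$ or a product of two non-principal ones. Hence $\mathsf L(z)=\{\mathsf w(z\OO)/2\}$ for all $z\in\OO^\bullet$, and $\OO$ is half-factorial, a contradiction.
\end{proof}

We use repeatedly that a vector space over a field with $q$ elements is not a union of at most $q$ proper subspaces. The next two lemmas are consequences of the Riemann hypothesis for curves.

\begin{lemma}\label{2.2}
Let $k_0$ be a field with $q$ elements, and let $k_0(\theta)$ be an extension of degree $f\ge2$, where $q>25f^2$. Let $\nu\colon k_0(\theta)^\times\to G$ be a surjective homomorphism. If the set $\{\nu(\theta+s)\mid s\in k_0\}$ has at most five elements, then it equals $G$.
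\end{lemma}

\begin{proof}
By Weil's estimate (see \cite[Theorem 1]{Kat}), we have $|\sum_{s\in k_0}\chi(\theta+s)|\le(f-1)\sqrt q$ for every nontrivial character $\chi$ of $k_0(\theta)^\times$. Let $h=|G|$, and assume to the contrary that the given set has $r\le\min\{5,h-1\}$ elements. For $g\in G$ let $N_g$ be the number of $s \in k_0$ with $\nu(\theta+s)=g$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\frac{hq^2}{r}\ \le\ h\sum_{g\in G}N_g^2\ =\ \sum_{\psi\in\widehat G}\Big|\sum_{s\in k_0}\psi\big(\nu(\theta+s)\big)\Big|^2\ \le\ q^2+(h-1)f^2q \,.
\]
Since $h-1\le r(h-r)$, we obtain $q\le f^2r(h-1)/(h-r)\le f^2r^2\le25f^2$, a contradiction.
\end{proof}

\begin{lemma}\label{2.3}
Let $p$ be an odd prime, and let $k$ be a finite field of characteristic $p$ which is sufficiently large in terms of $p$. Let $c_0\in k^\times$ and $c_1,c_2\in k$. Then each of the two equations
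\begin{align}
\alpha^{p-1}u^p+\alpha'^{\,p-1}u'^{\,p}+uu'&=c_2 \,, \label{E1}\\
\alpha^{p-1}+\alpha'^{\,p-1}+uu'&=c_2 \label{E2}
\end{align}
has a solution $\alpha,\alpha',u,u'\in k$ with $\alpha\alpha'=c_0$ and $u+u'=c_1$.
\end{lemma}

\begin{proof}
Let $F\in k[\tau,w]$ have degree bounded in terms of $p$, and suppose that $F(0,w)$ has a simple root $w_0\in k^\times$. Then $(0,w_0)$ is a smooth point of the curve $F=0$. So it lies on exactly one absolutely irreducible component, which is therefore defined over $k$, and which is not a coordinate axis. By \cite[Theorem 1]{LW}, this component has $|k|+O_p(|k|^{1/2})$ rational points. Thus $F$ has a zero in $k^\times\times k^\times$. It remains to produce suitable polynomials $F$. Throughout, we set $\alpha'=c_0/\alpha$ and $u'=c_1-u$.

We start with \eqref{E1}. If $c_1=c_2=0$, we take $\alpha=1$ and $u=0$. If $c_2\ne0$, then the substitution $\alpha=(w\tau^p)^{-1}$, $u=w\tau^{p-1}$ leads to
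\[
F=w+(c_0w\tau^p)^{p-1}u'^{\,p}+w\tau^{p-1}u'-c_2 \quad\text{with}\quad F(0,w)=w-c_2 \,.
\]
If $c_2=0$ and $c_1\ne0$, we substitute $\alpha=\tau^{-1}$, $u=w\tau^{p-1}$ and divide by $\tau^{p-1}$. This leads to
\[
F=w^p\tau^{(p-1)(p-2)}+c_0^{p-1}u'^{\,p}+wu' \quad\text{with}\quad F(0,w)=c_0^{p-1}c_1^p+c_1w \,.
\]
In \eqref{E2} we substitute $\alpha=\tau^{-1}$, $u=w\tau^{-(p-1)/2}$ and multiply by $\tau^{p-1}$. This leads to
\[
F=1-w^2+c_1w\tau^{(p-1)/2}-c_2\tau^{p-1}+c_0^{p-1}\tau^{2p-2} \quad\text{with}\quad F(0,w)=1-w^2 \,. \qedhere
\]
\end{proof}

\section{Arithmetic of orders}\label{3}

Let $\OO$ be an order in a holomorphy ring of $K$, let $\pp$ be a singular prime, and let $R=\OO_\pp$. We denote by $\mm$ the maximal ideal of $R$ and by $V$ its integral closure, which is a semilocal principal ideal domain.

\begin{lemma}\label{3.1}
If $R$ has a weight $\mu$ modulo some $m\ge3$, then $V$ is local.
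\end{lemma}

\begin{proof}
Assume to the contrary that $V$ has $s\ge2$ maximal ideals, with valuations $\vv_1,\ldots,\vv_s$. We choose $\alpha\in\N$ such that $R$ contains every $z\in K$ with $\vv_i(z)\ge\alpha$ for all $i\in[1,s]$. For $N\in\N$ let $f(N)$ be the minimum of $\sum_{i\ge2}\vv_i(z)$ over all $z\in R^\bullet$ with $\vv_1(z)\ge N$. The function $f$ is non-decreasing and bounded by $(s-1)\alpha$, so it is constant from some $N_0\ge\alpha$ on.

Let $z\in R^\bullet$ satisfy $\vv_1(z)\ge2N_0$ and $\sum_{i\ge2}\vv_i(z)=f(N_0)$. Then $z$ is an atom. Indeed, all $\vv_i$ are positive on $\mm$, and so in a product decomposition of $z$ into two non-units, the factor with $\vv_1\ge N_0$ would contradict the definition of $f(N_0)$. Now let $u\in V^\bullet$ with $\vv_i(u-1)\ge\alpha$ for all $i\ge2$. For every $j\in\N_0$ we have $zu^j-z\in R$, and $zu^j$ is an atom for the same reason as $z$. So $\{1,2\}$ contains a coset of the subgroup generated by $\mu(u)$, which implies that $\mu(u)=0$. The same argument applies to any index in place of $1$.

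Let $g\in V^\bullet$. For $i\in[1,s]$ we choose $u_i\in V$ with $\vv_i(u_i/g-1)\ge\alpha$ and $\vv_j(u_i-1)\ge\alpha$ for all $j\ne i$. Then $g^{-1}u_1\cdot\ldots\cdot u_s\in R^\times$, whence $\mu(g)=0$. This is a contradiction when $g$ is an atom of $R$.
\end{proof}

We fix the following setting for Lemma \ref{3.2} and for Propositions \ref{3.3} and \ref{3.4}. The ring $V$ is a discrete valuation domain with maximal ideal $\MM$, residue field $k$, and normalized valuation $\vv$. We set $k_0=R/\mm$ and $e=e(\pp)=\dim_{k_0}V/\mm V$, and we suppose that
\[
p=\operatorname{char}(k_0)>25e^2 \,.
\]
Then $[k:k_0]\le e$, and $k/k_0$ has at most $e$ intermediate fields. Every ring $S$ with $R\subset S\subset V$ is local and noetherian, and $S^\times=S\cap V^\times$. For $\gamma\in\N$ we set $R_{\ge\gamma}=\{z\in R\mid\vv(z)\ge\gamma\}$. If $R$ has elements of valuation $\gamma$, then these generate the additive group $R_{\ge\gamma}$.

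Let $\mu$ be a weight modulo an even number $m\ge4$. If $z=u_1\cdot\ldots\cdot u_\ell$ with atoms $u_i$, then we call the integer $\sum_{i=1}^\ell\mathsf w(u_i)$ a \emph{weighted length} of $z$. It represents the class $\mu(z)$. We choose $x,y\in\mm$ such that
\[
a:=\vv(x)=\min\vv(\mm) \quad\text{and}\quad b:=\vv(y)=\min\{\vv(z)\mid z\in\mm\setminus\{0\},\ \mu(z)=2\} \,,\quad\text{where } \mu(y)=2 \,.
\]
Since $x$ is an atom, one of $\mu(x)$ and $\mu(x^2)$ equals $2$, whence $a\le b\le2a$. Therefore $\mathsf w(u)\le2\vv(u)/b$ for every atom $u$, and so
\begin{equation}\label{bound}
\text{every weighted length of an element } z\in\mm\setminus\{0\} \text{ lies between } 1 \text{ and } 2\vv(z)/b \,.
\end{equation}
For $j\in\N$ we set $T_j=\{z\in R\mid\vv(z)=jb\}$.

\begin{lemma}\label{3.2}
Let $j\in[1,3]$ with $2j\le m$. Then every $z\in T_j$ satisfies $\mu(z)=2j$ and is a product of $j$ elements of $T_1$.
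\end{lemma}

\begin{proof}
First we verify the following assertion.

\smallskip\noindent
{\bf A.} If $z\in T_j$ and $\mu(z)=2j$, then $z$ is a product of $j$ elements of $T_1$.

\smallskip
Indeed, by \eqref{bound} and since $2j\le m$, any factorization of $z$ has weighted length $2j$. So each of its atoms satisfies $\mathsf w(u)=2\vv(u)/b$. Those with $\mathsf w(u)=2$ lie in $T_1$. The others have valuation $b/2$ and are even in number, and we combine them in pairs.

It remains to show that $\mu(z)=2j$ for all $z\in T_j$. We distinguish two cases.

\smallskip\noindent
CASE 1: \ $p\mid m$.

Then $m\ge2p>12e$. Let $z\in T_j$ and $\epsilon=z/y^j\in V^\times$. The $R$-module $V$ is generated by $e$ elements, so $\epsilon$ is a root of a monic polynomial of degree $e$ over $R$. Thus every power of $\epsilon$ lies in $R+R\epsilon+\ldots+R\epsilon^{e-1}$, and $y^{je}\epsilon^i\in T_{je}$ for all $i\in\N_0$. By \eqref{bound}, a coset of the subgroup generated by $\mu(\epsilon)$ has all its representatives in $[1,6e]$. Since $6e<m/2$, this subgroup is trivial, and so $\mu(z)=\mu(y^j)=2j$.

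\smallskip\noindent
CASE 2: \ $p\nmid m$.

The index of $R^\times\cap(1+\MM)$ in $1+\MM$ is a power of $p$. Hence $\mu$ vanishes on $1+\MM$ and induces a homomorphism $\nu\colon k^\times\to\Z/m\Z$, which vanishes on $k_0^\times$. Let $E_j$ be the image of $y^{-j}R_{\ge jb}$ in $k$. This is a $k_0$-subspace containing $1$, and we have to show that $\nu$ vanishes on $E_j\setminus\{0\}$. By \eqref{bound}, its values there lie in $[1-2j,0]$.

Let $k_1$ be the field generated by $E_1$. We claim that $\nu(k_1^\times)=\{0\}$, and for this we may suppose that $k_1\ne k_0$. Each proper subfield of $k_1$ containing $k_0$ meets $E_1$ in a proper subspace, and there are at most $e$ such fields. So there is some $\theta\in E_1$ with $k_1=k_0(\theta)$. By Lemma \ref{2.2}, the group $\nu(k_1^\times)$ is contained in $\{-1,0\}$, and hence it is trivial.

Now it suffices to show that $E_j\subset k_1$. Assume to the contrary that $\theta\in E_j\setminus k_1$. For each $s\in k_0$, the element $\theta+s$ is the residue of $z/y^j$ for some $z\in T_j$. Since $\theta+s\notin k_1$, this $z$ is not a product of $j$ elements of $T_1$, and {\bf A} implies that $\nu(\theta+s)\ne0$. So $s\mapsto\nu(\theta+s)$ takes at most $2j-1\le5$ values and omits $0$, a contradiction to Lemma \ref{2.2}.
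\end{proof}

The following proposition does not involve the weight. In its proof, Assertion {\bf A2} is a version of Kneser's addition theorem for a finite local ring. We obtain it with the linear Dyson transform, which Hou, Leung, and Xiang \cite{HLX} used for field extensions. The closest arithmetical result is Kainrath's work on half-factorial local orders \cite{Kai}.

\begin{proposition}\label{3.3}
Let $A\subset V$ be an $R$-submodule with $1\in A$, and let $M$ be the additive group generated by all products of two elements of $A$. If every element of $M\cap V^\times$ is a product of two elements of $A$, then $M$ is a ring.
\end{proposition}

\begin{proof}
Let $S$ be the ring generated by $A$, and assume to the contrary that $M\ne S$. For a nontrivial character $\phi$ of the finite additive group $S/M$, let $I_\phi$ be the largest ideal of $S$ on which $\phi$ is trivial. It contains the conductor of $R$. We choose $\phi$ such that $I_\phi$ is maximal with respect to inclusion. Then $B=S/I_\phi$ is a finite local ring. Let $\overline A$ and $\overline M$ be the images of $A$ and $M$ in $B$. Every unit of $B$ which lies in $\overline M$ is a product of two units lying in $\overline A$.

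The pairing $(\beta,\beta')\mapsto\phi(\beta\beta')$ on $B$ is non-degenerate. So for an additive subgroup $X\subset B$, the group $X^\perp=\{\beta\in B\mid\phi(\beta X)=\{1\}\}$ satisfies $|X|\,|X^\perp|=|B|$ and $X^{\perp\perp}=X$. We set
\[
Y=\overline M^{\perp} \quad\text{and}\quad H=\{\beta\in B\mid\beta Y\subset Y\} \,.
\]
Then $1\in Y$, $H$ is a subring of $B$ contained in $Y$, and $H\overline M\subset\overline M$. We continue with two assertions.

\smallskip\noindent
{\bf A1.} Every nonzero element of $Y$ is a unit, and $H$ is a field containing $k_0$.

\smallskip\noindent
{\it Proof of {\bf A1}.} Let $\beta\in Y$ be nonzero. Then $\beta'\mapsto\phi(\beta\beta')$ is a nontrivial character which is trivial on $\overline M$ and on the annihilator of $\beta$. By the maximality of $I_\phi$, this annihilator is zero, and so $\beta$ is a unit. Hence $H$ is a finite domain, and thus a field. Since $Y$ is an $R$-module, $H$ contains the image of $R$, which is therefore $k_0$. \qed(Proof of {\bf A1})

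\smallskip
Let $X$ be the $H$-subspace of $B$ spanned by $\overline A$. The products of two elements of $X$ generate $\overline M$. In particular, $X\subset\overline M$ and $XY\subset X^\perp$.

\smallskip\noindent
{\bf A2.} $|\overline M|\ge|X|^2/|H|$.

\smallskip\noindent
{\it Proof of {\bf A2}.} A subfield of $B$ with $r$ elements is the set of all roots of $T^r-T$ in $B$, because $B$ is local and this polynomial is separable. Each subfield embeds in $k$, so at most $e-1$ subfields $H'$ of $B$ properly contain $H$. For each of them, $\{\beta\in Y\mid H'\beta\subset Y\}$ is a proper subspace of $Y$. Hence there is a nonzero $\beta\in Y$ such that $H'\beta\not\subset Y$ for all these fields $H'$.

We consider all pairs $(X',Y')$ of $H$-subspaces of $B$ with
\[
X\subset X' \,,\quad 1\in Y' \,,\quad X'Y'\subset\beta^{-1}X^\perp \,,\quad\text{and}\quad |X'|\,|Y'|=|X|\,|Y| \,.
\]
One such pair is $(X,\beta^{-1}Y)$, and we choose one with $|Y'|$ minimal. If $\epsilon\in X'$ is a unit, then $(X'+\epsilon Y',\,Y'\cap\epsilon^{-1}X')$ is again such a pair, whence $\epsilon Y'\subset X'$. Since $B$ is local and $1\in X'$, the space $X'$ is spanned by units. Thus $X'Y'\subset X'$.

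Let $H'\supset H$ be the ring generated by $Y'$. Then $H'X\subset X'\subset\beta^{-1}X^\perp$, which implies that $H'\beta\subset\overline M^\perp=Y$. By {\bf A1}, $H'$ is a field, and by the choice of $\beta$ we have $H'=H$. Hence $Y'=H$ and $|X|\,|Y|=|X'|\,|H|\le|X^\perp|\,|H|$. Since $|Y|=|B|/|\overline M|$ and $|X^\perp|=|B|/|X|$, the assertion follows. \qed(Proof of {\bf A2})

\smallskip
Let $h=|H|\ge3$ and $|X|=\alpha h$ with $\alpha\in\N$. The group $H^\times$ acts freely on the units lying in $X$ and on those lying in $\overline M$, say with $n_1$ and $n_2$ orbits. If an additive subgroup of $B$ has $r$ residues modulo the maximal ideal, then the proportion of units in it is $1-1/r$. So this proportion is at least as large in $\overline M$ as in $X$, and {\bf A2} gives $n_2\ge\alpha n_1$. On the other hand, each orbit in $\overline M$ is the product of an unordered pair of orbits in $X$, whence $n_2\le n_1(n_1+1)/2$. Therefore
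\[
2\alpha\ \le\ n_1+1\ <\ \frac{\alpha h}{h-1}+1\ \le\ \frac{3\alpha}{2}+1 \,,
\]
and so $\alpha=1$. Thus $\overline A\subset X=H$. Since $\overline A$ generates the ring $B$, we obtain $B=H\subset\overline M$, a contradiction to $\phi$ being nontrivial.
\end{proof}

\begin{proposition}\label{3.4}
Let $\mu$ be a weight modulo an even number $m\ge4$. If $m\ge6$ or $\mm V=\MM$, then $\mu$ lifts.
\end{proposition}

\begin{proof}
Note that $\mm V=\MM$ if and only if $a=1$. In this case $b\in[1,2]$, and we may choose $x$ and $y$ such that $y=x^b$. We set
\[
A=y^{-1}R_{\ge b} \quad\text{and}\quad S=y^{-2}R_{\ge2b} \,.
\]
Then $R\subset A\subset S\subset V$, and every product of two elements of $A$ lies in $S$. By Lemma \ref{3.2}, each element of $S\cap V^\times=y^{-2}T_2$ is a product of two elements of $A$, and these elements generate $S$ additively. So $S$ is a ring by Proposition \ref{3.3}.

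\smallskip\noindent
{\bf A1.} $S=V$.

\smallskip\noindent
{\it Proof of {\bf A1}.} Suppose first that $m\ge6$. By Lemma \ref{3.2}, we have $T_3\subset y^3S$, and hence $R_{\ge3b}\subset y^3S$. In other words, if $s\in S$ and $\vv(s)\ge b$, then $s/y\in S$. For $g\in V$ we have $y^ig\in S$ for large $i$, and descending induction on $i$ shows that $g\in S$.

Now suppose that $a=1$. We claim that $A\cap\MM\subset xS$. If $b=1$, then $A\cap\MM=x^{-1}R_{\ge2}=xS$. Let $b=2$, so that $\mu(x)=1$, and let $z\in R$ with $\vv(z)=3$. Since $xz\in T_2$, Lemma \ref{3.2} gives $\mu(z)=3$. So $z$ is not an atom, say $z=z_1z_2$ with $z_i\in R$ and $\vv(z_i)=i$. Then $x^{-3}z=(x^{-2}xz_1)(x^{-2}z_2)\in S$. Thus $R_{\ge3}\subset x^3S$, and $A\cap\MM=x^{-2}R_{\ge3}\subset xS$.

Let $q$ be the order of the residue field of $S$, and let $\mathfrak n$ be the maximal ideal of $S/xS$. By the claim, the image of $A$ in $S/xS$ contains at most $q-1$ units. Every unit of $S/xS$ is a product of two of them, whence $(q-1)|\mathfrak n|\le(q-1)^2$. Since $|\mathfrak n|$ is a power of $q$, it follows that $\mathfrak n=\{0\}$. So $S$ is a discrete valuation domain with quotient field $K$, and $S=V$. \qed(Proof of {\bf A1})

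\smallskip
By {\bf A1}, $R$ contains all elements of valuation at least $2b$, and $T_2=y^2V^\times$. Lemma \ref{3.2} shows that $\mu(V^\times)=\{0\}$. Hence $\mu=c\,\vv$ for some $c\in\Z/m\Z$, and $cb=2$.

\smallskip\noindent
{\bf A2.} $b+1\in\vv(R)$, and at least one of $b+2$ and $b+3$ lies in $\vv(R)$.

\smallskip\noindent
{\it Proof of {\bf A2}.} Let $Q=|k|$, and for $l\in\N$ let $r_l$ be the number of $i\in[1,l]$ with $b+i\in\vv(R)$. The image of $A$ in $V/\MM^{l+1}$ contains at most $(Q-1)Q^{r_l}$ units, and every unit of $V/\MM^{l+1}$ is a product of two of them. Thus $(Q-1)Q^l\le(Q-1)^2Q^{2r_l}$, which implies that $l\le2r_l$. In particular, $r_1=1$ and $r_3\ge2$. \qed(Proof of {\bf A2})

\smallskip
We distinguish three cases.

\smallskip\noindent
CASE 1: \ $a=b=1$.

Then $c=2$. Elements of valuation $2$ are reducible by Lemma \ref{3.2}, and elements of larger valuation lie in $x\mm$. So every atom $u$ satisfies $\vv(u)=1$ and $\mathsf w(u)=2\vv(u)$, and $\mu$ lifts.

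\smallskip\noindent
CASE 2: \ $a=1$ and $b=2$.

Then $c=1$. Elements of valuation at least $5$ lie in $x\mm$. So every atom $u$ satisfies $\vv(u)\in[1,4]$ and $\vv(u)\equiv\mathsf w(u) \bmod m$. Hence $\mathsf w(u)=\vv(u)$, and $\mu$ lifts.

\smallskip\noindent
CASE 3: \ $a\ge2$.

Then $m\ge6$, and we derive a contradiction. By {\bf A2}, there is a $z\in R$ with $\vv(z)=b+1$. If $b=2$, then $\vv(z)<2a$ and $z$ is an atom. If $b\ge3$, then the weighted lengths of $z$ are at most $2$ by \eqref{bound}. In both cases $2+c=\mu(z)\in\{1,2\}$. Since $cb=2$, we infer that $c=-1$ and that $m$ divides $b+2$, whence $b\ge4$. Again by {\bf A2}, there is a $z'\in R$ with $\vv(z')\in\{b+2,b+3\}$, and then $\mu(z')\in\{0,-1\}$. But by \eqref{bound} the weighted lengths of $z'$ lie in $[1,3]$, a contradiction to $m\ge6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Let $d=\min\Delta(\OO)$, and suppose that $d\ge2$. By Proposition \ref{2.1} and Lemma \ref{3.1}, exactly one prime of $\overline\OO$ lies over each singular prime (so far the assumption on the characteristic has not been used). By Proposition \ref{2.1}, there is a singular prime $\pp$ such that $\OO_\pp$ has a weight modulo $2d$ which does not lift. Proposition \ref{3.4} implies that $2d=4$ and that $\pp\overline\OO$ is not squarefree. This proves Statements 1 and 2.

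Let $K$ be a number field of degree $n$, and let $\pp$ be a singular prime lying over $p$. Then $e(\pp)\le\dim_{\mathbb F_p}\overline\OO/p\overline\OO\le n$. If $p$ does not divide the discriminant of $K$, then $p\overline\OO$ is squarefree, and so is its divisor $\pp\overline\OO$. This gives the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.2}]
We proceed in three steps.

\smallskip\noindent
{\bf 1. The local ring.} Let $N$ be so large that Lemma \ref{2.3} holds for $k=\mathbb F_{p^N}$. Let $L$ be a number field of degree $N$ in which $p$ is inert, and let $W$ be the localization of $\OO_L$ at $p$. We set $K=L(t)$ with $t^3=p$. The localization of $\OO_K$ at $p$ is the discrete valuation domain $V=W\oplus Wt\oplus Wt^2$. Let $\vv$ be its valuation, so that $\vv(t)=1$ and $\vv(p)=3$. We consider the ring
\[
S=W+t^2V=W\oplus Wt^2\oplus Wt^4 \,.
\]
Then $t^5V\subset pS$, and $S/pS=k[s]/(s^3)$, where $s$ is the class of $t^2$. We define
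\[
A=\{\alpha+\beta t^2+\gamma t^4\mid\alpha,\beta,\gamma\in W,\ \gamma\equiv\beta^p \bmod p\} \quad\text{and}\quad R=\Z_{(p)}+pA \,.
\]
Since the Frobenius map is $\mathbb F_p$-linear, $A$ is a $\Z_{(p)}$-module, and it contains $1$ and $pS$. As $pA\cdot pA\subset p^2S\subset pA$, we see that $R$ is a local subring of $V$ with maximal ideal $pA$, and that $t^8V\subset R$.

\smallskip\noindent
{\bf 2. Every atom of $R$ has odd valuation.} Let $z\in pA$ be nonzero with $\vv(z)$ even. The elements of $A\setminus pS$ have valuation $0$ or $2$, whereas $\vv(z/p)$ is odd. Hence $z=p^2\sigma$, where $\sigma\in S$ and $\vv(\sigma)$ is even. It suffices to write $\sigma$ as a product of two elements of $A$. If $\vv(\sigma)\ge6$, then $\sigma\in pS\subset A$, and we are done.

Suppose that $\vv(\sigma)\in\{0,2\}$. It is enough to find $g,g'\in A$ with $g\in S^\times$ and $\sigma\equiv gg' \bmod pS$, because then $\sigma/g\in g'+pS\subset A$. The image of $A$ in $k[s]/(s^3)$ contains the elements
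\[
\alpha(1+us+\alpha^{p-1}u^ps^2) \quad\text{and}\quad \beta s+\beta^ps^2 \qquad (\alpha\in k^\times,\ u,\beta\in k) \,.
\]
If $\vv(\sigma)=0$, then the class of $\sigma$ has the form $c_0(1+c_1s+c_2s^2)$ with $c_0\ne0$, and a solution of \eqref{E1} expresses it as a product of two elements of the first kind. If $\vv(\sigma)=2$, then the class of $\sigma$ has the form $c_1s+c_2s^2$ with $c_1\ne0$, and it equals $(1+us+u^ps^2)(c_1s+c_1^ps^2)$ for $u=(c_2-c_1^p)/c_1$.

Suppose that $\vv(\sigma)=4$, say $\sigma=t^4\epsilon$ with $\epsilon\in V^\times$. For $g\in V^\times$ we have $t^2g\in A$ if and only if the class of $g$ in $V/pV=k[t]/(t^3)$ has the form $\alpha(1+ut+\alpha^{p-1}t^2)$. Let $c_0(1+c_1t+c_2t^2)$ be the class of $\epsilon$. A solution of \eqref{E2} expresses it as a product of two classes of that form. If $g$ represents the first one, then $t^2g$ and $t^2\epsilon/g$ lie in $A$, and their product is $\sigma$.

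\smallskip\noindent
{\bf 3. Distances.} By {\bf 2}, all lengths of an element $z\in R^\bullet$ are congruent to $\vv(z)$ modulo $2$, so all distances of $R$ are even. The elements $p$ and $u=p(t^2+t^4)$ are atoms, since their valuations $3$ and $5$ are less than $6$. The element $p^5/u$ has valuation $10$ and hence lies in $R$. Its lengths are even and at most $3$, so it is a product of two atoms. Thus $\{3,5\}\subset\mathsf L(p^5)$, and $\min\Delta(R)=2$.

We set $\OO=\OO_K\cap R$. This is an order whose only singular prime is $\pp=\OO\cap pA$, and $\OO_\pp=R$. By \eqref{local}, $\mathcal I^*(\OO)$ is the product of $R^\bullet/R^\times$ with a free abelian monoid, and so it has the same distances as $R$. Finally, we choose an invertible prime ideal in each class of $\Pic(\OO)$, and we let $M$ be the product of the rational primes below them. Then $p\nmid M$. By \eqref{local}, each invertible ideal of $\OO[1/M]$ is extended from $\OO$, and hence it is principal. Therefore $\Delta(\OO[1/M])=\Delta\big(\mathcal I^*(\OO[1/M])\big)=\Delta(R)$.
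\end{proof}

\begin{examples}\label{3.5}~

\smallskip
1. (Sharpness) The singular prime in Theorem \ref{1.2} has multiplicity $3N$, where $N$ is large in terms of $p$, and we do not claim that it satisfies the assumption on the characteristic in Theorem \ref{1.1}. The value $2$ is also attained in multiplicity two, by the quadratic orders of \cite{BGR, Re}. In all these examples a singular prime ramifies, in accordance with Theorem \ref{1.1}.1.

\smallskip
2. (The singularity $E_8$) The ring $R$ in the proof of Theorem \ref{1.2} is a twisted form of $\mathbb C[\![t^3,t^5]\!]$, and this ring has minimal distance $2$ as well. To see this, replace $p$ by $t^3$, both $W$ and $\Z_{(p)}$ by $\mathbb C[\![t^3]\!]$, and the condition $\gamma\equiv\beta^p$ by $\gamma\equiv0$. Then \eqref{E1} and \eqref{E2} turn into the system $u+u'=c_1$, $uu'=c_2$, which is solvable over $\mathbb C$, and $(t^3)^5=(t^5)^3$. Over a finite field, the Frobenius twist makes up for the missing square roots.

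\smallskip
3. (Non-noetherian domains) Theorem \ref{1.1}.2 does not extend to all weakly Krull domains with nonzero conductor. We show that for every numerical monoid $\Gamma$ there is a one-dimensional local domain $D$ with nonzero conductor which has the same sets of lengths as $\Gamma$. For $\Gamma=\langle d+1,2d+1\rangle$ this gives $\Delta(D)=\{d\}$. We adjoin generic factorizations, a method due to Roitman \cite{Ro}.

Let $c\in\N$ with $c+\N_0\subset\Gamma$, and let $\vv$ denote the order of a power series in $t$. We construct fields $L_i$ and rings $D_i$ with $t^cL_i[\![t]\!]\subset D_i\subset L_i[\![t]\!]$ such that $\vv(D_i^\bullet)=\Gamma$ and all elements of order $0$ are units of $D_i$. We begin with $L_0=\Q$ and $D_0=\Q[\![t^\gamma\mid\gamma\in\Gamma]\!]$. Given $D_i$, we consider all pairs $\kappa=(z,\gamma)$ with $z\in D_i^\bullet$ and $\gamma,\vv(z)-\gamma\in\Gamma\setminus\{0\}$. For each of them we take an indeterminate $X_\kappa$ and set $y_\kappa=X_\kappa t^\gamma$ and $y_\kappa'=z/y_\kappa$. Let
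\[
L_{i+1}=L_i(X_\kappa\mid\kappa) \quad\text{and}\quad D_{i+1}=D_i[y_\kappa,y'_\kappa\mid\kappa]+t^cL_{i+1}[\![t]\!] \,.
\]
Since $y_\kappa y'_\kappa\in D_i$, every element of $D_i[y_\kappa,y_\kappa'\mid\kappa]$ is a sum of distinct Laurent monomials in the $X_\kappa$ whose coefficients lie in $L_i[\![t]\!]$ and have orders in $\Gamma$. Its order is the least of these orders, whence $\vv(D_{i+1}^\bullet)=\Gamma$. An element of order $0$ is a unit of $D_i$ times $1-g$, where $g\in D_{i+1}$ has positive order, and the inverse of $1-g$ lies in $1+g+\ldots+g^{c-1}+t^cL_{i+1}[\![t]\!]\subset D_{i+1}$.

Let $D=\bigcup_iD_i$. Then $V=\bigcup_iL_i[\![t]\!]$ is a discrete valuation domain with $t^cV\subset D\subset V$ and $D^\times=D\cap V^\times$. So $D$ is local and one-dimensional, with complete integral closure $V$. By construction, every decomposition of $\vv(z)$ in $\Gamma$ comes from a decomposition of $z$ in $D$. Hence $\mathsf L_D(z)=\mathsf L_\Gamma(\vv(z))$ for all $z\in D^\bullet$.
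\end{examples}

\end{document}
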